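\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mH}{\mathbb H}
\newcommand{\bC}{\mathbf C}
\newcommand{\sL}{\mathscr L}
\newcommand{\sH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\textbf{(H$_b$)}}
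\newcommand{\HF}{\textbf{(H$_F$)}}
\newcommand{\Hbr}{\textbf{(H$_{\rm br}$)}}
\newcommand{\Hw}{\textbf{(H$_\omega$)}}
\newcommand{\Na}{\textbf{(N$_\alpha$)}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Averaging from every initial condition]{Averaging from every initial condition for fully coupled SDEs with singular drifts driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study slow-fast systems whose slow variable has a $\beta$-H\"older drift and is driven by an $\alpha$-stable process, where $\alpha\in(0,2]$ and $\beta>1-\frac\alpha2$. The fast variable carries no noise and follows a conservative flow that depends on the slow variable. We first prove a Krylov estimate which is uniform in the separation of scales. We then show that, under H\"ormander's condition, the averaging principle holds in the strong sense from every initial condition if and only if the fast flow has no nontrivial first integral with $\frac\alpha2$ Sobolev derivatives in the slow variable. Ergodicity is not required, and may fail for almost every value of the slow variable. For analytic flows H\"ormander's condition is necessary as well, so the characterization is complete. Finally, for multi-frequency systems with resonances we show that the optimal exponent of strong convergence, uniformly in the initial condition, is $\frac{\alpha\wedge1}{2}$.
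\end{abstract}

\maketitle

\section{Introduction}

Consider a system with two time scales,
\begin{equation}\label{ode}
\dot X=b(X,Y),\qquad \dot Y=\eps^{-1}F(X,Y),
\end{equation}
where $X\in\R^d$ and $Y$ lies in a compact manifold $M$. Suppose that for each frozen $x$ the flow of $F(x,\cdot)$ preserves a smooth probability measure $\mu_x$. The averaging principle asserts that, for small $\eps$, $X$ is close to the trajectory of the vector field $\bar b(x):=\int b(x,y)\mu_x(\dif y)$. For a fixed nonresonant rotation of a torus this is the theorem of Krylov and Bogolyubov. When $F$ depends on $x$ the system is called \emph{fully coupled}, and the assertion is false in general. For instance,
\begin{equation}\label{pend}
\dot X=\tfrac12-\sin Y,\qquad \dot Y=\eps^{-1}X
\end{equation}
has the rest point $(0,\frac\pi6)$, although $\bar b=\frac12$. This is the simplest case of capture into resonance.

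Two classical theorems describe what remains true for smooth coefficients; see \cite[Chapter 6]{AKN}. Anosov \cite{An} proved that if the frozen flow is ergodic for almost every $x$, then averaging holds in measure with respect to the initial condition. Neishtadt \cite{Ne} proved that for nondegenerate multi-frequency systems the error is $O(\sqrt\eps)$ in the mean over initial conditions. Further results of this type are due to Kifer \cite{Ki1,Ki2}. The theory thus leaves out a set of initial conditions, and it rests on an ergodic hypothesis which is hard to verify and often false.

Noise in the slow variable is known to help with another difficulty, namely low regularity of $b$. Cheng, Hao and Zhang \cite{CHZ} established the strong averaging principle, with a rate, for SDEs driven by an $\alpha$-stable process with a $\beta$-H\"older drift, $\beta>1-\frac\alpha2$. Their fast variable may be deterministic, but it must not be influenced by the slow one. The method of Poisson equations \cite{Ve,RX,SXX} allows such an influence, but it relies on noise and mixing in the fast equation. Both restrictions are pointed out in \cite{CHZ}. The case that neither approach reaches is the stochastic counterpart of \eqref{ode}:
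\begin{equation}\label{sde}
\dif X^\eps_t=b(X^\eps_t,Y^\eps_t)\,\dif t+\dif L_t,\qquad
\dif Y^\eps_t=\eps^{-1}F(X^\eps_t,Y^\eps_t)\,\dif t .
\end{equation}
Here $L$ is the rotationally invariant $\alpha$-stable process with $\mE\e^{i\xi\cdot L_t}=\e^{-t|\xi|^\alpha}$, and $b$ is $\beta$-H\"older in $x$ with
\[
(\alpha,\beta)\in\cA_1:=\big\{0<\alpha\le2,\ 1-\tfrac\alpha2<\beta<1\big\}.
\]
The averaged equation is
\begin{equation}\label{avg}
\dif\bar X_t=\bar b(\bar X_t)\,\dif t+\dif L_t,\qquad \bar X_0=X_0^\eps .
\end{equation}
The purpose of this paper is to determine when $X^\eps$ converges to $\bar X$, and how fast.

Our main result, Theorem \ref{thm:main}, shows that noise removes both limitations of the classical theory. Under a bracket condition on $F$ there are no exceptional initial conditions, and ergodicity is replaced by \emph{non-integrability}: averaging holds if and only if every first integral of the fast flow of class $H^{\alpha/2}$ in $x$ is a function of $x$ alone. For analytic $F$ the bracket condition is also necessary. The criterion is strictly weaker than Anosov's, and it depends on the noise. In Example \ref{ex:poincare} almost every frozen flow is non-ergodic, yet averaging holds for $\alpha>1$ and fails for $\alpha<1$.

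For multi-frequency systems, $F(x,y)=\omega(x)$, we obtain the rate in Theorem \ref{thm:rate}. If $\alpha>1$, Neishtadt's bound $\sqrt\eps$ holds for each initial condition and in every $L^p(\Omega)$. If $\alpha\le1$, the rate is $\eps^{\frac\alpha2-\iota}$ for any $\iota>0$, up to the exit from any ball. Neither exponent can be improved, and neither depends on $\beta$.

The closest earlier results on \eqref{sde} are those of Freidlin and Wentzell \cite{FW}, Kuksin and Piatnitski \cite{KP}, and Huang, Kuksin and Piatnitski \cite{HKP}. They concern Brownian noise and quasi-periodic fast motion which is nonresonant, hence uniquely ergodic, for almost every $x$. For locally Lipschitz coefficients they give convergence in law without a rate. They allow the noise coefficient to depend on $y$, which we do not. As far as we know, Theorems \ref{thm:main} and \ref{thm:rate} are new even for Brownian noise and smooth $b$.

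The key to the proofs is a Krylov estimate for the pair $(X^\eps,Y^\eps)$ that is uniform in $\eps$ (Theorem \ref{thm:krylov}). The energy inequality for the generator does not see the large conservative term, and it controls the singular drift when $\beta>1-\frac\alpha2$. This remains so for $\alpha<1$, where the drift is of higher order than the noise. The energy gives only $\frac\alpha2$ derivatives, and only in $x$. We convert these into a gain of integrability by comparing subsolutions with the resolvent of an auxiliary second order H\"ormander operator, and then apply De Giorgi's iteration.

Several ideas come from elsewhere. Sobolev first integrals and eigenfunctions are known to govern elliptic problems with a large incompressible drift \cite{BHN,CKRZ}; see also \cite{BvR}. Hypoelliptic iterations that are uniform in a small parameter were carried out by Bedrossian and Liss \cite{BL} for smooth diffusions. The comparison of a subsolution with the solution of a model equation is used in \cite{PP,GIMV}. The width $\eps^{1/(1+\alpha)}$ of the resonant layer for $\alpha>1$ is familiar from enhanced dissipation \cite{BCZ,He}. Our use of Zvonkin's transform follows \cite{CHZ}.

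Section \ref{sec:main} contains the statements and the examples. Section \ref{sec:pre} collects known facts. In Section \ref{sec:unif} we prove the uniform estimates, and in Section \ref{sec:avg} the averaging theorems.

\medskip
\noindent{\bf Notations.} $B_R$ is the open ball of radius $R$ in $\R^d$ centered at $0$, and $\bC^\beta$ is the space of bounded $\beta$-H\"older functions on $\R^d$. We write $|D|$ for the measure of a set, and $\|\cdot\|_p$ for the $L^p$ norm of a function or a random variable. The constants $C,c>0$ may change from line to line. They are independent of $\eps\in(0,1]$ unless we say otherwise.

\section{Statement of main results}\label{sec:main}

Fix $(\alpha,\beta)\in\cA_1$ and $T>0$. Let $M$ be a compact Riemannian manifold of dimension $m\ge1$ without boundary, with normalized volume $\dif y$, and let $E:=\R^d\times M$. We use the following conditions.
\begin{itemize}
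\item[\Hb] $b:E\to\R^d$ satisfies $\|b\|_{L^\infty\bC^\beta}:=\sup_y\|b(\cdot,y)\|_{\bC^\beta}<\infty$ and is Lipschitz in $y$, uniformly in $x$.
\item[\HF] $F(x,y)\in T_yM$ is smooth. There is $\rho\in C_b^\infty(E)$ with $\inf\rho>0$, $\int\rho(x,y)\dif y=1$ and $\Div_y(\rho F)=0$.
\item[\Hbr] For every $(x,y)\in E$, the vector fields $\partial_x^{n}F(x,\cdot)$, where $n$ ranges over all multi-indices including $0$, together with their iterated Lie brackets span $T_yM$.
\end{itemize}
Thus \Hbr{} is H\"ormander's condition for $\partial_{x_1},\dots,\partial_{x_d}$ and $A:=F\cdot\nabla_y$. For $F=\omega(x)$ it is R\"ussmann's nondegeneracy condition. We put
\[
\bar f(x):=\int_Mf(x,y)\rho(x,y)\,\dif y,\qquad \mH^\sigma:=L^2\big(M;H^\sigma(\R^d)\big).
\]

A \emph{solution} of \eqref{sde} is an adapted process $Z^\eps=(X^\eps,Y^\eps)$ with a deterministic starting point, on any filtered space on which $L$ is an $(\cF_t)$-L\'evy process. Since the coefficients are continuous and $b$ is bounded, solutions exist by the usual compactness argument. Our results hold for all of them, with the same constants. Equation \eqref{avg} has a unique strong solution \cite{Pr,CSZ,Zv,Ve2}, which we construct from the same $L$. Let $\tau_R:=\inf\{t:|X^\eps_t|\ge R\}$.

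The first result says that the process cannot be captured by a small set, however small $\eps$ is. For $D\subset E$ let
\[
\cC(D):=\sup\Big\{\int_Dv^2:\ \|v\|_{\mH^{\alpha/2}}\le1\Big\}\le1 .
\]

\begin{theorem}\label{thm:krylov}
Assume \Hb, \HF{} and \Hbr, and let $R\ge1$. There are $C,\gamma>0$ such that for all $\eps\in(0,1]$, all solutions, all $t\in[0,T]$ and all Borel sets $D\subset E$,
\begin{equation}\label{kry}
\mE\Big[\int_{t\wedge\tau_R}^{T\wedge\tau_R}\one_D(Z^\eps_r)\,\dif r\,\Big|\,\cF_t\Big]\le C|D|^\gamma .
\end{equation}
If $D$ is open, the left side is also at most $C_\iota\,\cC(D)^{1-\iota}$ for each $\iota\in(0,1)$.
\end{theorem}

As usual, the averaging principle concerns both the slow motion and time averages of observables.

\begin{definition}
We say that \emph{averaging holds at} $z\in E$ if for all $T>0$, $p\ge1$, all bounded Borel $f:E\to\R$ and all solutions starting from $z$,
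\begin{equation}\label{ap}
\lim_{\eps\to0}\mE\sup_{t\le T}\Big(|X^\eps_t-\bar X_t|+\Big|\int_0^t\big(f(Z^\eps_r)-\bar f(X^\eps_r)\big)\dif r\Big|\Big)^p=0 .
\end{equation}
\end{definition}

A function $w\in L^2(E)$ is a \emph{first integral} if $Aw=0$ in the sense of distributions. Equivalently, $w(x,\cdot)$ is invariant under the flow of $F(x,\cdot)$ for almost every $x$. Our non-integrability condition is the following.
\begin{itemize}
\item[\Na] Every first integral in $\mH^{\alpha/2}$ is independent of $y$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \HF.
\begin{enumerate}[\rm(i)]
\item If \Hbr{} and \Na{} hold, then for every $b$ satisfying \Hb{} averaging holds at every $z\in E$. The limit \eqref{ap} is uniform for $z$ in bounded sets.
\item If for $b=0$ averaging holds at almost every $z$, then \Na{} holds. When $\alpha\ge1$, \Na{} also follows from the assumption that, for each $b\in C_c^\infty$ and almost every $z$, $X^\eps_t\to\bar X_t$ in law for all $t$.
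\item If $M$ and $F$ are real analytic and for $b=0$ averaging holds at every $z$, then \Hbr{} holds.
\end{enumerate}
In particular, for analytic $F$, averaging holds for all drifts satisfying \Hb{} and at all initial points if and only if \Hbr{} and \Na{} hold.
\end{theorem}

\begin{remark}\label{rem:erg}
Condition \Na{} holds if $F(x,\cdot)$ is ergodic for almost every $x$. So Anosov's hypothesis is sufficient, with no mixing and no unique ergodicity. If $d=1$ and $\alpha>1$, then $\mH^{\alpha/2}\subset C(\R;L^2(M))$, and for a first integral $w\in\mH^{\alpha/2}$ the function $w(x,\cdot)$ is invariant for \emph{every} $x$. In this case ergodicity on a dense set of $x$ is enough.
\end{remark}

The next example follows Poincar\'e's argument that dense resonances destroy regular first integrals.

\begin{example}\label{ex:poincare}
Let $d=1$ and $M=\T^3$, where $\T=\R/2\pi\Z$. Write $y=(\theta,y_3)$ with $\theta\in\T^2$, put $|k|=|k_1|+|k_2|$, and let
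\[
F(x,y)=\big(1,\,x,\,\phi(\theta)\big),\qquad \phi(\theta):=\sum_{k\in\Z^2\setminus\{0\}}\e^{-|k|}\e^{ik\cdot\theta}=P(\theta_1)P(\theta_2)-1,
\]
where $P(t)=\sinh1/(\cosh1-\cos t)$. Then \HF{} holds with $\rho=1$. Since $\partial_xF=\partial_{\theta_2}$ and $\phi(\theta_1,\cdot)$ is analytic and nonconstant, \Hbr{} holds too.

(a) \emph{Almost every frozen flow is non-ergodic.} For Diophantine $x$ the series
\[
g_x(\theta):=\sum_{k\ne0}\frac{\e^{-|k|}\,\e^{ik\cdot\theta}}{i(k_1+k_2x)}
\]
converges, and $\cos(y_3-g_x(\theta))$ is invariant.

(b) \emph{For $\alpha>1$, averaging holds at every point.} Let $w=\sum_nw_n(x,\theta)\e^{iny_3}\in\mH^{\alpha/2}$ be a first integral. By Remark \ref{rem:erg}, $w(x,\cdot)$ is continuous in $x$ and invariant for each $x$. For $x=p/q$, the time $2\pi q$ map of the flow is $(\theta,y_3)\mapsto(\theta,y_3+\Psi(\theta))$, where
\[
\Psi(\theta)=2\pi q\sum_{k\ne0,\ k_1q+k_2p=0}\e^{-|k|}\e^{ik\cdot\theta}
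\]
is analytic and nonconstant. Hence $w_n(x,\cdot)(\e^{in\Psi}-1)=0$, which forces $w_n(x,\cdot)=0$ for $n\neq0$. By continuity $w=w_0$, and $w_0(x,\cdot)$ is constant for irrational $x$. So \Na{} holds.

(c) \emph{For $\alpha<1$, averaging fails.} Let $K$ be the set of $x\in[0,1]$ with $|k_1+k_2x|\ge c\,\e^{-|k|/4}$ for all $k\ne0$, where $c$ is so small that $|K|>0$. It is obtained from $[0,1]$ by removing intervals $I_k$ with $\sum|I_k|^{1-\alpha}<\infty$. Therefore
\[
\iint\frac{|\one_K(x)-\one_K(x')|}{|x-x'|^{1+\alpha}}\,\dif x\,\dif x'\le C+C\sum|I_k|^{1-\alpha}<\infty .
\]
Moreover $x\mapsto g_x(\theta)$ is Lipschitz on $K$, uniformly in $\theta$. Thus $\one_K(x)\cos(y_3-g_x(\theta))$ is a first integral in $\mH^{\alpha/2}$, and Theorem \ref{thm:main}(ii) applies.
\end{example}

We turn to multi-frequency systems.
\begin{itemize}
\item[\Hw] $M=\T^m$, $\rho=1$ and $F(x,y)=\omega(x)$ is smooth. There is $\Lambda\ge1$ such that for every unit vector $\xi\in\R^m$ the function $h=\xi\cdot\omega$ satisfies
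\begin{equation}\label{hh}
|\nabla h|+|\nabla^2h|\le\Lambda,\qquad |h|+|\nabla h|\ge\Lambda^{-1}\quad\text{on }\R^d .
\end{equation}
\end{itemize}
This is a uniform form of the usual Kolmogorov or isoenergetic nondegeneracy. It implies \Hbr, and it allows the resonant surfaces $\{k\cdot\omega=0\}$, $k\in\Z^m\setminus\{0\}$, to be dense.

\begin{theorem}\label{thm:rate}
Assume \Hb{} and \Hw, and let $b=\sum_kb_k(x)\e^{ik\cdot y}$ with $\sum_k\|b_k\|_{\bC^\beta}<\infty$. Let $p\ge1$. The following bounds hold for all $\eps\in(0,1]$ and all initial points.
\begin{enumerate}[\rm(i)]
\item If $\alpha\in(1,2]$, then $\big\|\sup_{t\le T}|X^\eps_t-\bar X_t|\big\|_p\le C\sqrt\eps$.
\item If $\alpha\in(0,1]$, then $\big\|\sup_{t\le T\wedge\tau_R}|X^\eps_t-\bar X_t|\big\|_p\le C_{R,\iota}\,\eps^{\frac\alpha2-\iota}$ for all $R\ge1$ and $\iota>0$.
\end{enumerate}
\end{theorem}

Both exponents are optimal, even for smooth drifts. In (ii) we do not determine whether a logarithmic correction is present.

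\begin{example}[$\alpha>1$]
Let $d=2$, $m=1$, $\omega(x)=x_1$, $b=(0,\cos y)$, $T=1$ and $X_0^\eps=0$. For $Y^\eps_0=0$ and $Y_0^\eps=-\frac\pi2$, the second component of $X^\eps_1-\bar X_1$ is the real and the imaginary part, respectively, of $J:=\int_0^1\exp(\frac i\eps\int_0^tL^1_r\dif r)\dif t$. For $\eps\le\frac12$,
\[
\mE|J|^2=2\int_0^1\!\int_0^{1-t}\exp\Big(-\frac{tu^\alpha}{\eps^\alpha}-\frac{u^{1+\alpha}}{(1+\alpha)\eps^\alpha}\Big)\dif u\,\dif t\ge\frac\eps{\e},
\]
as we see by keeping only $t\le\frac12$ and $u\le\eps$. Together with the upper bound for $p=4$ and H\"older's inequality, this gives $\mE|J|\ge c\sqrt\eps$.
\end{example}

\begin{example}[$\alpha\le1$]
Add the noise $L$ to \eqref{pend} and start from $(0,\frac\pi6)$. Let first $\alpha<1$. Put $V(y):=\int_{\pi/6}^y(\sin v-\frac12)\dif v$, which is nonnegative on $[0,\frac\pi3]$, and $v_0:=V(0)\wedge V(\frac\pi3)>0$. The drift conserves $(X^\eps)^2+2\eps V(Y^\eps)$, and $L$ is the sum of its jumps. So, until $Y^\eps$ leaves $[0,\frac\pi3]$,
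\[
\big((X_t^\eps)^2+2\eps V(Y_t^\eps)\big)^{1/2}\le\Sigma_t:=\sum_{r\le t}|\Delta L_r| .
\]
Take $t=\eps^{\alpha/2}$. By scaling, the event $\{\Sigma_t<\sqrt{2v_0\eps}\}$ has a positive probability that does not depend on $\eps$. On this event $Y^\eps$ stays in $(0,\frac\pi3)$ up to time $t$, and $|X^\eps_t-\bar X_t|\ge\frac t2-2\Sigma_t\ge\frac14\eps^{\alpha/2}$ for small $\eps$.

If $\alpha=1$, the law of $(\eps^{-1/2}X^\eps_{\sqrt\eps t},Y^\eps_{\sqrt\eps t})_{t\ge0}$ does not depend on $\eps$. Since $X^\eps_t-\bar X_t=-\int_0^t\sin Y^\eps_r\,\dif r$, the error on $[0,\sqrt\eps]$ has the law of $\sqrt\eps$ times a fixed positive random variable.
\end{example}

\section{Preliminaries}\label{sec:pre}

From now on $s:=\alpha/2$, so that $0\le1-s<\beta$.

\subsection{Function spaces and the stable generator}

Let $\cR_j$, $j\ge-1$, be the Littlewood--Paley blocks in the variable $x$. For $j\ge0$, $\cR_jf$ has frequencies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We use their standard properties freely; see \cite{BCD}. Let $S:=-(-\Delta_x)^{\alpha/2}$ be the generator of $L$, and for $\alpha<2$ let $\nu(\dif z)=c_{d,\alpha}|z|^{-d-\alpha}\dif z$ be its L\'evy measure. The function
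\[
\Gamma(v):=S|v|^2-2\re(\bar vSv)
\]
equals $\int|v(\cdot+z)-v|^2\nu(\dif z)$ if $\alpha<2$, and $2|\nabla v|^2$ if $\alpha=2$. Here and in Section \ref{sec:rate}, a bar over a complex function denotes conjugation. For smooth convex $\Theta$ and real $v$ we have $S\Theta(v)\ge\Theta'(v)Sv$. Multiplication by a $\bC^\beta$ function is bounded on $H^{s-1}$, and therefore
\begin{equation}\label{neg}
\|Sv\|_{\mH^{s-2}}+\|b\cdot\nabla_xv\|_{\mH^{s-2}}\le C\big(1+\|b\|_{L^\infty\bC^\beta}\big)\|v\|_{\mH^s}.
\end{equation}

If $\alpha>1$, there is $C_0\ge1$ such that for $\re\lambda>0$ and $v\in C_c^2(\R^d)$,
\begin{equation}\label{res}
|\lambda|\,\|v\|_\infty+|\lambda|^{1-\frac1\alpha}\|\nabla v\|_\infty\le C_0\|(\lambda-S)v\|_\infty .
\end{equation}
Indeed, by scaling we may take $|\lambda|=1$, and then $|\lambda+|\xi|^\alpha|\ge\frac12(1+|\xi|^\alpha)$. The dyadic piece of $(\lambda+|\xi|^\alpha)^{-1}$ at frequency $2^j\ge1$ has a kernel of $L^1$ norm $O(2^{-j\alpha})$. The piece of $(\lambda+|\xi|^\alpha)^{-1}-\lambda^{-1}$ at frequency $2^j<1$ has a kernel of $L^1$ norm $O(2^{j\alpha})$. So the resolvent kernel is bounded in $W^{1,1}$.

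We need the theorems of H\"ormander \cite{Ho} and of Rothschild and Stein \cite[Theorem 18]{RS} in the following form. A detailed proof of the second order bound for operators with drift is in \cite[Theorem 2.2]{BZ}.

\begin{lemma}\label{lem:RS}
Assume \Hbr. For any smooth function $V$, the operators $\Delta_x\pm A+V$ are hypoelliptic. For $R>0$ there are $\kappa_0,C>0$ such that for smooth $\varphi$, with $E':=B_R\times M$ and $E'':=B_{R+1}\times M$,
\[
\|\varphi\|_{H^{\kappa_0}(E')}+\|\nabla_x\varphi\|_{L^2(E')}+\|\nabla_x^2\varphi\|_{L^2(E')}\le C\big(\|(\Delta_x\pm A)\varphi\|_{L^2(E'')}+\|\varphi\|_{L^2(E'')}\big).
\]
\end{lemma}

\subsection{Moment bounds and Zvonkin's transform}

\begin{lemma}\label{lem:mom}
Let $a\ge0$ be progressively measurable, and suppose that $\mE[\int_t^Ta_r\dif r\,|\,\cF_t]\le K$ for all $t\le T$. Then $\|\int_0^Ta_r\dif r\|_p\le C_pK$. If $\cM$ is a martingale with $\cM_0=0$, $\dif\langle\cM\rangle_t=a_t\dif t$ and jumps bounded by $\sqrt K$, then $\|\sup_{t\le T}|\cM_t|\|_p\le C_p\sqrt K$.
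\end{lemma}

\begin{proof}
Successive conditioning gives Khasminskii's bound $\mE(\int_0^Ta)^n\le n!K^n$. The second claim follows from the inequality
\[
\mE\sup_{t\le T}|\cM_t|^p\le C_p\,\mE\langle\cM\rangle_T^{p/2}+C_p\,\mE\sup_{t\le T}|\Delta\cM_t|^p,\qquad p\ge2. \qedhere
\]
\end{proof}

Note that $\bar b\in\bC^\beta$. By the Schauder estimates (\cite[Lemma 4.6]{CHZ}, see also \cite{Pr,CSZ}; they are classical for $\alpha=2$), for $\lambda$ large enough the equation
\[
\lambda W-SW-\bar b\cdot\nabla W=\bar b
\]
has a bounded solution with $\|\nabla W\|_\infty\le\frac12$ and $\nabla W\in\bC^{\beta'}$ for all $\beta'<\alpha+\beta-1$. Observe that $\alpha+\beta-1>s$. Define
\begin{equation}\label{defg}
g:=(I+\nabla W)(b-\bar b).
\end{equation}
This function is bounded and continuous, and $\bar g=0$.

\begin{lemma}\label{lem:zv}
For $p\ge2$ and any stopping time $\tau$,
\[
\Big\|\sup_{t\le T\wedge\tau}|X^\eps_t-\bar X_t|\Big\|_p\le C\Big\|\sup_{t\le T\wedge\tau}\Big|\int_0^tg(Z^\eps_r)\,\dif r\Big|\Big\|_p .
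\]
\end{lemma}

\begin{proof}
Let $\Phi(x):=x+W(x)$, so that $|x-x'|\le2|\Phi(x)-\Phi(x')|$. By It\^o's formula,
\[
\Phi(X^\eps_t)-\Phi(\bar X_t)=\lambda\int_0^t\big(W(X_r^\eps)-W(\bar X_r)\big)\dif r+\int_0^tg(Z_r^\eps)\,\dif r+\cM_t .
\]
For $\alpha<2$, $\cM$ is the integral of $\delta_zW(X^\eps_{r-})-\delta_zW(\bar X_{r-})$ against the compensated jump measure, where $\delta_zW:=W(\cdot+z)-W$. This integrand is at most $C|X^\eps_{r-}-\bar X_{r-}|(1\wedge|z|^{\beta'})$ for some $\beta'>s$. For $\alpha=2$, $\cM_t=\int_0^t(\nabla W(X^\eps_r)-\nabla W(\bar X_r))\dif L_r$ and $\nabla W$ is Lipschitz. In both cases the Burkholder--Davis--Gundy inequality gives
\[
\mE\sup_{r\le t\wedge\tau}|\cM_r|^p\le C\int_0^t\mE\sup_{r'\le r\wedge\tau}|X^\eps_{r'}-\bar X_{r'}|^p\,\dif r .
\]
As $X^\eps-\bar X$ is bounded on $[0,T]$, Gronwall's inequality finishes the proof.
\end{proof}

\section{Uniform estimates for degenerate nonlocal PDEs}\label{sec:unif}

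In this section we assume \Hb{} and \HF{} and fix $R\ge1$. Let $\eta\in C_c^\infty(\R^d)$ be equal to $1$ on $B_{R+5}$, and let $A_R:=\eta(x)A$. We consider
\[
\sL:=S+\tilde b\cdot\nabla_x+\eps^{-1}A_R,
\]
where $\tilde b\in C_b^\infty(E;\R^d)$ is any drift with $\|\tilde b\|_{L^\infty\bC^\beta}\le\|b\|_{L^\infty\bC^\beta}$. The constants do not depend on $\eps$ or on the choice of $\tilde b$. Write $\langle u,v\rangle_\rho:=\int_Euv\rho$.

\begin{lemma}\label{lem:energy}
There are $c_0,C>0$, also independent of $R$, such that for all real $v\in H^\infty(E)$,
\[
\langle\sL v,v\rangle_\rho\le-c_0\|v\|_{\mH^s}^2+C\|v\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $\Div_y(\rho\eta F)=0$, we have $\langle A_Rv,v\rangle_\rho=0$. Next,
\[
2\langle Sv,v\rangle_\rho=\int v^2S\rho-\int\rho\,\Gamma(v)\le C\|v\|_2^2-c\|v\|_{\mH^s}^2 .
\]
For the drift term fix $y$, and let the norms refer to $x$. We have
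\[
\|v^2(\cdot+z)-v^2\|_1\le2\|v\|_2\|v(\cdot+z)-v\|_2\le C|z|^s\|v\|_2\|v\|_{H^s},
\]
so that $\|\cR_j(v^2)\|_1\le C2^{-js}\|v\|_2\|v\|_{H^s}$. Hence
\[
\Big|\int\rho\tilde b\cdot\nabla_x(v^2)\,\dif x\Big|\le C\sum_{j\ge-1}2^{j(1-\beta-s)}\|v\|_2\|v\|_{H^s}\le C\|v\|_2\|v\|_{H^s},
\]
because $\beta+s>1$. Integrate in $y$ and apply Young's inequality.
\end{proof}

The following Sobolev inequality for subsolutions supplies the missing control in $y$.

\begin{lemma}\label{lem:sob}
Assume \Hbr. There are $q>2$ and $C>0$ with the following property. If $v\ge0$ is smooth, supported in $\bar B_{R+1}\times M$, and $-\sL v\le f$ with $f\in L^2(E)$, then
\[
\|v\|_q\le C\big(\|v\|_{\mH^s}+\|f\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $G:=(\lambda-\Delta_x-A_R)^{-1}$ be the resolvent of the diffusion with generator $\Delta_x+A_R$. It preserves positivity. It is bounded on $L^2(E)$ for a fixed large $\lambda$, because the Jacobian of the stochastic flow is at least $\e^{-Ct}$. Let $G^*$ be its adjoint. For $\varphi\in C_c^\infty(E)$, in the sense of distributions,
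\[
(\lambda-\Delta_x-A_R)G\varphi=\varphi,\qquad\big(\lambda-\Delta_x+A_R+\Div_y(\eta F)\big)G^*\varphi=\varphi .
\]
For $i=1,2$ choose $0\le\eta_i\in C_c^\infty(B_{R+i+1})$ with $\eta_i=1$ on $B_{R+i}$. Lemma \ref{lem:RS} and Sobolev's embedding give $q_0>2$ such that
\[
\|\eta_2G\varphi\|_{q_0}+\|\eta_2G^*\varphi\|_{\mH^2}\le C\|\varphi\|_2 .
\]
Thus $\varphi\mapsto\eta_2G(\eta_2\varphi)$ is bounded from $\mH^0$ to $L^{q_0}$ and, by duality, from $\mH^{-2}$ to $L^2$. By complex interpolation it is bounded from $\mH^{s-2}$ to $L^q$, where $\frac1q=\frac12(1-\frac s2)+\frac s{2q_0}<\frac12$.

Now multiply the inequality $-\sL v\le f$ by $\eps\eta_1$. Since $\eta_1A_Rv=A_Rv$, we get
\[
(\lambda-\Delta_x-A_R)v\le\lambda v-\Delta_xv+\eps\eta_1\big(f+Sv+\tilde b\cdot\nabla_xv\big)=:\varphi .
\]
Here $\varphi=\eta_2\varphi\in L^2$, and $\|\varphi\|_{\mH^{s-2}}\le C(\|v\|_{\mH^s}+\|f\|_2)$ by \eqref{neg} and $\eps\le1$. Applying $G$ gives $0\le v\le\eta_2G(\eta_2\varphi)$, and the lemma follows.
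\end{proof}

\begin{proposition}\label{prop:DG}
Assume \Hbr. There are $\theta,\gamma>0$ such that if $u\in C_b^\infty(E)$ satisfies $|u|\le K$ and $|\sL u|\le K$, then
\begin{equation}\label{DG}
\sup_{B_R\times M}u\le k+C_K|\{u>k\}|^\theta\quad\text{for all }k\ge0,\qquad\text{and}\qquad\sup_{B_R\times M}|u|\le C_K\|u\|_2^{2\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a smooth $\psi:\R^d\to[0,K]$ with $\psi=0$ on $B_R$ and $\psi=K$ outside $B_{R+1}$. Put $w:=u-\psi(x)$. Since $A_R\psi=0$, we have $|\sL w|\le C_K$. For $k\ge0$ the set $D_k:=\{w>k\}$ is contained in $\{u>k\}\cap(B_{R+1}\times M)$.

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $0\le\Theta'\le1$. Then $v:=\Theta(w-k)$ satisfies
\[
0\le v\le K\one_{D_k},\qquad-\sL v\le-\Theta'(w-k)\sL w\le C_K\one_{D_k}.
\]
Lemma \ref{lem:energy} gives $\|v\|_{\mH^s}^2\le C_K|D_k|$, and then Lemma \ref{lem:sob} gives $\|v\|_q\le C_K|D_k|^{1/2}$. Letting $\Theta(t)\to t\vee0$, we obtain
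\[
|D_{k'}|\le C_K(k'-k)^{-q}|D_k|^{q/2},\qquad k'>k\ge0 .
\]
As $q/2>1$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} shows that $|D_{k'}|=0$ for $k'=k+C_K|D_k|^\theta$, where $\theta:=\frac12-\frac1q$. This is the first bound. For the second, apply it to $\pm u$ with $k=\|u\|_2^{2\gamma}$ and $\gamma:=\theta/(1+2\theta)$, and use Chebyshev's inequality.
\end{proof}

For $f\in C_c^\infty(E)$ let $P_t$ be the Markov semigroup generated by $\sL$, and set
\[
U(t):=P_tf,\qquad u(t):=\int_0^tU(r)\,\dif r .
\]
The noise is additive and the coefficients are in $C_b^\infty$. So the derivatives of the stochastic flow and of its inverse have deterministic bounds, and $U,u\in C^1([0,T];H^n(E))$ for all $n$. We have
\begin{equation}\label{ueq}
\partial_tu=U=\sL u+f,\qquad\|u(t)\|_\infty\le T\|f\|_\infty,\qquad\|\sL u(t)\|_\infty\le2\|f\|_\infty .
\end{equation}
Thus Proposition \ref{prop:DG} applies to $u(t)$. By Lemma \ref{lem:energy} and Gronwall's inequality, with $C$ independent of $R$,
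\begin{equation}\label{uen}
\sup_{t\le T}\|U(t)\|_2+\|U\|_{L^2([0,T];\mH^s)}+\sup_{t\le T}\|u(t)\|_{\mH^s}\le C\|f\|_2 .
\end{equation}

The next lemma transfers these estimates to the singular equation. It is the only place where we use the Lipschitz continuity of $b$ in $y$.

\begin{lemma}\label{lem:app}
Given $\eps$, $f\in C_c^\infty(E)$ and $\delta>0$, one can choose $\tilde b$ with the following property. For every solution of \eqref{sde} and all $0\le t\le t'\le T$, on the event $\{t<\tau_R\}$,
\[
\Big|\mE\Big[\int_t^{t'\wedge\tau_R}f(Z^\eps_r)\,\dif r+u\big(t'-t'\wedge\tau_R,Z^\eps_{t'\wedge\tau_R}\big)\,\Big|\,\cF_t\Big]-u(t'-t,Z^\eps_t)\Big|\le\delta .
\]
\end{lemma}

\begin{proof}
By It\^o's formula for $u(t'-r,Z^\eps_r)$, the left side is at most $T\|b-\tilde b\|_\infty\|\nabla_xu\|_\infty$. Take for $\tilde b$ mollifications of $b$. They converge uniformly, and $\|\nabla_y\tilde b\|_\infty$ stays bounded. So it suffices to bound
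\[
N(t):=\|\nabla_xU(t)\|_\infty+\|\nabla_yU(t)\|_\infty
\]
independently of the mollification. In this proof the constants may depend on $\eps$ and $f$.

For a smooth vector field $V$ on $M$,
\[
\partial_t(VU)=\sL(VU)+(V\tilde b)\cdot\nabla_xU+\eps^{-1}[V,A_R]U .
\]
Using finitely many $V$ that span the tangent spaces, we get $\|\nabla_yU(t)\|_\infty\le C+C\int_0^tN(r)\dif r$. If $\alpha=2$, Duhamel's formula for the heat semigroup in $x$ gives
\begin{equation}\label{volt}
\|\nabla_xU(t)\|_\infty\le C+C\int_0^t(t-r)^{-1/2}N(r)\,\dif r .
\end{equation}

For $\alpha<2$ we use a form of the frequency localized maximum principle \cite{WZ,CHZ}. Let $\zeta$ be an even Schwartz probability density with $\hat\zeta$ supported in $B_{1/4}$, and let $\zeta_j:=2^{jd}\zeta(2^j\cdot)$. For a small $c>0$, the measure $\nu-c2^{j\alpha}\zeta_j\dif z$ is nonnegative. Let $\sL_j$ be the Markov generator obtained from $\sL$ by using this measure in place of $\nu$. For $j\ge0$ we have $\zeta_j*\cR_jU=0$, and so
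\[
\partial_t\cR_jU=(\sL_j-c2^{j\alpha})\cR_jU+[\cR_j,\tilde b\cdot\nabla_x+\eps^{-1}A_R]U .
\]
The coefficients are $\beta$-H\"older in $x$, so the commutator is bounded by $C2^{-j\beta}N(t)$. Hence
\[
\|\cR_jU(t)\|_\infty\le\|\cR_jf\|_\infty+C2^{-j\beta}\int_0^t\e^{-c2^{j\alpha}(t-r)}N(r)\,\dif r .
\]
Multiply by $2^j$ and sum over $j\ge0$. Since $\sum_j2^{j(1-\beta)}\e^{-c2^{j\alpha}t}\le Ct^{-(1-\beta)/\alpha}$ and $(1-\beta)/\alpha<\frac12$, we obtain \eqref{volt} again. Gronwall's inequality with a singular kernel now bounds $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:krylov}]
By outer regularity we may assume that $D$ is a nonempty open subset of $B_R\times M$. Let $f\in C_c^\infty(D)$ with $0\le f\le1$, so that $u\ge0$. By Lemma \ref{lem:app} and monotone convergence, it suffices to bound $u$ on $[0,T]\times B_R\times M$, uniformly in $f$ and $\tilde b$. The bound $C|D|^\gamma$ follows from \eqref{DG} and \eqref{uen}.

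For the second bound write $\cC=\cC(D)$ and $v:=u^n$, where $n\ge1$ is an integer. By convexity, $\partial_tv\le\sL v+nu^{n-1}f$. By H\"older's inequality and the definition of $\cC$,
\[
\int_Du^{2n-1}\le|D|^{\frac1{2n}}\big(\cC\|v\|_{\mH^s}^2\big)^{1-\frac1{2n}} .
\]
Lemma \ref{lem:energy} and Young's inequality therefore give
\[
\tfrac{\dif}{\dif t}\langle v,v\rangle_\rho\le C\langle v,v\rangle_\rho+C_n\cC^{2n-1}.
\]
So $\|u(t)\|_{2n}^{2n}\le C_n\cC^{2n-1}$, and $|\{u(t)>\cC^{1-\iota}\}|\le C_n\cC^{2n\iota-1}$. Choose $n$ with $\theta(2n\iota-1)\ge1$, and apply the first bound in \eqref{DG} with $k=\cC^{1-\iota}$.
\end{proof}

\section{Averaging principle}\label{sec:avg}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of {\rm(i)}]
Fix $R_0>0$. All limits below are uniform over solutions with $|X_0^\eps|\le R_0$. We claim that for every Borel $f$ with $|f|\le1$ and $\bar f=0$, and every $t\le T$,
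\begin{equation}\label{claim}
\lim_{\eps\to0}\mE\Big|\int_0^tf(Z^\eps_r)\,\dif r\Big|=0 .
\end{equation}
The integral is bounded and Lipschitz in $t$, so \eqref{claim} implies that its supremum over $t\le T$ tends to zero in every $L^p$. Applied to multiples of $f-\bar f$ and of the components of $g$ from \eqref{defg}, this proves (i), by Lemma \ref{lem:zv}.

\emph{Step 1.} Let $f\in C_c^\infty(B_R\times M)$ with $|f|\le2$ and $\bar f=0$. Let $\tilde b_\eps$, $U_\eps$ and $u_\eps$ be given by Lemma \ref{lem:app} with $\delta=\eps$. By \eqref{uen}, $u_\eps(t)$ is bounded in $\mH^s$. By \eqref{ueq} and \eqref{neg},
\[
A_Ru_\eps(t)=\eps\big(U_\eps-f-Su_\eps-\tilde b_\eps\cdot\nabla_xu_\eps\big)(t)\to0\quad\text{in }\mH^{s-2}.
\]
So if $w$ is a weak limit point of $u_\eps(t)$, then $\eta w$ is a first integral in $\mH^s$. By \Na{} it is independent of $y$, and $\langle f,w\rangle_\rho=0$ because $\bar f=0$. Thus $\langle f,u_\eps(t)\rangle_\rho\to0$ for each $t$. Now test $\partial_tu_\eps=\sL u_\eps+f$ with $\rho u_\eps$. Lemma \ref{lem:energy}, Gronwall's inequality and dominated convergence give
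\[
\sup_{t\le T}\|u_\eps(t)\|_2^2\le C\int_0^T|\langle f,u_\eps(t)\rangle_\rho|\,\dif t\to0 .
\]
By Proposition \ref{prop:DG}, $m_\eps:=\sup_{[0,T]\times B_R\times M}|u_\eps|\to0$.

\emph{Step 2.} Put $\pi_R:=\mP(R_0+T\|b\|_\infty+\sup_{t\le T}|L_t|\ge R)$. Then $\mP(\tau_R\le T)\le\pi_R$, and $\pi_R\to0$ as $R\to\infty$. Since $u_\eps(0)=0$ and $|u_\eps|\le2T$, Lemma \ref{lem:app} yields, for $f$ as in Step 1,
\begin{align*}
\mE\Big|\int_0^{t\wedge\tau_R}f(Z^\eps_r)\dif r\Big|^2&=2\int_0^t\mE\Big(\one_{\{r<\tau_R\}}f(Z^\eps_r)\,\mE\Big[\int_r^{t\wedge\tau_R}f(Z^\eps_{r'})\dif r'\,\Big|\,\cF_r\Big]\Big)\dif r\\
&\le4T(m_\eps+\eps+2T\pi_R).
\end{align*}

\emph{Step 3.} Let $f$ be as in \eqref{claim}. Approximate it in $L^1(B_R\times M)$ by $f_n\in C_c^\infty(B_R\times M)$ with $|f_n|\le1$. Then $f_n-\bar f_n$ is as in Step 1, and converges to $f$ in measure on $B_R\times M$. By \eqref{kry},
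\[
\lim_{n\to\infty}\sup_\eps\mE\int_0^{T\wedge\tau_R}|f-f_n+\bar f_n|(Z^\eps_r)\,\dif r=0 .
\]
Hence the upper limit in \eqref{claim} is at most $T\sqrt{8\pi_R}+T\pi_R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Suppose that \Na{} fails. First integrals are preserved by multiplication with a function of $x$ and by subtraction of a function of $x$. So there is a compactly supported first integral $w\in\mH^s$ with $w\ne0$ and $\bar w=0$. Choose $f\in C_c^\infty(E)$ with $\bar f=0$ and $\langle w,f\rangle_\rho=1$. Let $b=0$ or, if $\alpha\ge1$, $b=fe_1$. In both cases $\bar b=0$.

Use the notation of Section \ref{sec:unif} with $\tilde b=b$. Since $\langle w,A_RU\rangle_\rho=0$,
\[
\Big|\frac{\dif}{\dif t}\langle w,U\rangle_\rho\Big|\le C\big(\|\rho w\|_{\mH^s}+\|\rho wb\|_{\mH^{1-s}}\big)\|U\|_{\mH^s}\le C\|U\|_{\mH^s},
\]
where we used that $1-s\le s$ if $b\neq0$. By \eqref{uen}, $\langle w,U(t)\rangle_\rho\ge1-C\sqrt t$, with $C$ independent of $\eps$ and $R$. As $R\to\infty$, $U(t,z)\to\mE_zf(Z^\eps_t)$ boundedly. So for some $t_0>0$ and all $\eps$,
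\[
\langle w,I_\eps\rangle_\rho\ge\frac{t_0}2,\qquad I_\eps(z):=\mE_z\int_0^{t_0}f(Z^\eps_t)\,\dif t .
\]
Consequently $I_\eps$ does not tend to $0$ almost everywhere. For $b=0$ this contradicts \eqref{ap}.

For $b=fe_1$, take $\psi\in C_c^\infty(\R^d)$ with $\psi(x)=x_1$ near the projection of the support of $f$. By Dynkin's formula,
\[
I_\eps(z)=\mE_z\psi(X^\eps_{t_0})-\psi(x)-\int_0^{t_0}\mE_zS\psi(X^\eps_t)\,\dif t .
\]
The right side tends to $0$ if $X^\eps_t\to x+L_t$ in law for all $t$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Suppose that \Hbr{} fails at $(x_0,y_0)$. Then a nonzero covector $\xi$ at $y_0$ annihilates all the brackets in \Hbr. For each $n$ the analytic function
\[
(x_1,\dots,x_n)\mapsto\big\langle\xi,[F(x_1,\cdot),[\dots,F(x_n,\cdot)]\dots](y_0)\big\rangle
\]
has zero Taylor series at $(x_0,\dots,x_0)$, so it vanishes identically. Thus the Lie algebra generated by the fields $F(x,\cdot)$, $x\in\R^d$, has rank less than $m$ at $y_0$. By Nagano's theorem \cite{Na} (see \cite[Chapter 5]{AS}), the orbit $O$ of $y_0$ under these fields is an immersed submanifold of dimension less than $m$, and it contains every controlled trajectory from $y_0$. Hence $O$ is a Borel null set, and $Y^\eps_t\in O$ for all $t$. So \eqref{ap} fails at $(x_0,y_0)$ for $f=\one_O(y)$.
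\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We write $X=X^\eps$ and make the following choices.
\begin{itemize}
\item If $\alpha>1$: $\sigma:=1$, $\beta':=\beta$ and $\tau:=\infty$.
\item If $\alpha\le1$: any $\sigma\in(0,\alpha)$, any $\beta'\in(\frac\alpha2,\alpha+\beta-1)$, and $\tau:=\tau_R$.
\end{itemize}
Let $h=\xi\cdot\omega$ with $|\xi|=1$. The constants below do not depend on $\xi$. The theorem is a consequence of the following bound for oscillatory integrals.

\begin{proposition}\label{prop:osc}
For $\kappa\in(0,1]$ let $\phi_t:=\kappa^{-1}\int_0^th(X_{t'})\dif t'$. Then for $p\ge2$ and complex $f\in\bC^{\beta'}$,
\[
\|f\|_*:=\Big\|\sup_{t\le T\wedge\tau}\Big|\int_0^tf(X_{t'})\e^{i\phi_{t'}}\dif t'\Big|\Big\|_p\le C\kappa^{\sigma/2}\|f\|_{\bC^{\beta'}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We have $g=\sum_{k\ne0}g_k(x)\e^{ik\cdot y}$ with $g_k=(I+\nabla W)b_k$, and $\|g_k\|_{\bC^{\beta'}}\le C\|b_k\|_{\bC^\beta}$. Moreover $k\cdot Y^\eps_t=k\cdot Y_0^\eps+\phi_t$ for $\xi=k/|k|$ and $\kappa=\eps/|k|$. Sum the bounds of Proposition \ref{prop:osc} over $k$ and apply Lemma \ref{lem:zv}.
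\end{proof}

To prove the proposition we first estimate the time spent near a resonance.

\begin{lemma}\label{lem:occ}
For $r\in(0,1]$ and $t\le T$,
\[
\mE\Big[\int_{t\wedge\tau}^{T\wedge\tau}\one_{\{|h(X_{t'})|<r\}}\,\dif t'\,\Big|\,\cF_t\Big]\le Cr^\sigma .
\]
Consequently, for $\delta\in(0,1]$ and $H_\delta:=(|h|+\delta)\wedge1$,
\begin{equation}\label{occ}
\mE\Big[\int_{t\wedge\tau}^{T\wedge\tau}H_\delta(X_{t'})^{-a}\,\dif t'\,\Big|\,\cF_t\Big]\le
\begin{cases}C_a,&0<a<\sigma,\\ C_a\delta^{\sigma-a},&a>\sigma.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The second claim follows from the first by dyadic decomposition. For the first we may assume $r\le1/(2\Lambda)$. Let $Q$ be a cube that meets $\{|h|<r\}$ and whose side is less than a small constant depending on $\Lambda$ and $d$. By \eqref{hh}, some partial derivative of $h$ is bounded away from zero on $Q$. So each line in that coordinate direction meets $Q\cap\{|h|<r\}$ in a set of length at most $Cr$.

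Let $\alpha\le1$ and $\sigma<\sigma'<\alpha$. Cover $B_R$ by finitely many such cubes. On each line use H\"older's inequality and the embedding $H^{\sigma'/2}(\R)\subset L^{2/(1-\sigma')}(\R)$. This gives $\cC(D)\le Cr^{\sigma'}$ for $D=(B_R\cap\{|h|<r\})\times M$, and Theorem \ref{thm:krylov} applies.

Let $\alpha>1$. The density of $L_v$ satisfies
\[
p_v(z)\le Cv^{-d/\alpha}(1+v^{-1/\alpha}|z|)^{-d-\alpha},\qquad\|\nabla p_v\|_1\le Cv^{-1/\alpha}.
\]
Tiling $\R^d$ by cubes of side $cv^{1/\alpha}$, we get $\|p_v*\one_{\{|h|<r\}}\|_\infty\le Crv^{-1/\alpha}$ for $v\le T$. Fix an event $G\in\cF_t$ of positive probability, and let
\[
q(v):=\sup_{z\in\R^d}\mP\big(|h(X_{t+v}+z)|<r\,\big|\,G\big).
\]
Apply It\^o's formula to $v'\mapsto p_{v-v'}*\one_{\{|h|<r\}}(X_{t+v'}+z)$. Since $b$ is bounded,
\[
q(v)\le Crv^{-1/\alpha}+C\int_0^v\|\nabla p_{v-v'}\|_1\,q(v')\,\dif v' .
\]
By Gronwall's inequality $q(v)\le Crv^{-1/\alpha}$, which is integrable in $v$.
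\end{proof}

For complex $\chi\in C_b^2(\R^d)$, It\^o's formula gives
\begin{equation}\label{ito}
\dif\big(\chi(X_t)\e^{i\phi_t}\big)=\e^{i\phi_t}\big(i\kappa^{-1}h\chi+S\chi+b\cdot\nabla\chi\big)(Z_t^\eps)\,\dif t+\dif\cM_t,
\end{equation}
where $\cM$ is a martingale with $\dif\langle\cM\rangle_t=\Gamma(\chi)(X_t)\dif t$ and jumps at most $2\|\chi\|_\infty$. We choose the corrector $\chi$ differently in the two regimes.

\begin{proof}[Proof of Proposition \ref{prop:osc} for $\alpha\le1$]
Let $\delta\in[\sqrt\kappa,1]$ and $\ell:=\kappa/\delta\le\delta$. Suppose first that $\|\nabla^nf\|_\infty\le\ell^{-n}$ for $n=0,1,2$. Set
\[
\chi:=\frac{i\kappa h}{h^2+\delta^2}\,f,\qquad\text{so that}\qquad f=-i\kappa^{-1}h\chi+\frac{\delta^2}{h^2+\delta^2}\,f .
\]
Then $|\nabla^n\chi|\le C\kappa H_\delta^{-1}\ell^{-n}$ for $n\le2$, and $\|\chi\|_\infty\le C\ell$. The function $H_\delta$ changes by at most a factor $2$ on the ball of radius $H_\delta(x)/(2\Lambda)$ about $x$. Splitting the integrals against $\nu$ at this radius, we get
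\[
|S\chi|\le C\kappa H_\delta^{-1}\ell^{-\alpha}+C\ell H_\delta^{-\alpha}\le\frac{C\delta}{H_\delta},\qquad\Gamma(\chi)\le C\kappa^2H_\delta^{-2}\ell^{-\alpha}+C\ell^2H_\delta^{-\alpha}\le\frac{C\delta^2}{H_\delta}.
\]
Both $|\nabla\chi|$ and $\delta^2/(h^2+\delta^2)$ are also at most $C\delta/H_\delta$. Now \eqref{ito}, \eqref{occ} with $a=1$, and Lemma \ref{lem:mom} give $\|f\|_*\le C\delta^\sigma$.

For general $f$ with $\|f\|_{\bC^{\beta'}}\le1$ we have $\|\nabla^n\cR_jf\|_\infty\le C2^{j(n-\beta')}$. If $2^j\kappa\le1$, apply the previous bound to $c2^{j\beta'}\cR_jf$ with $\delta=\sqrt\kappa\vee2^j\kappa$. Otherwise use the trivial bound. Since $\beta'>\sigma/2$,
\[
\|f\|_*\le C\sum_{j\ge-1}2^{-j\beta'}\big(\kappa^{\sigma/2}+(1\wedge2^j\kappa)^\sigma\big)\le C\kappa^{\sigma/2}\sum_{j\ge-1}2^{-j\beta'}(1+2^{j\sigma/2})\le C\kappa^{\sigma/2}. \qedhere
\]
\end{proof}

For $\alpha>1$ we must also use the cancellation inside the resonant layer, whose width is
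\[
\delta:=\kappa^{1/(1+\alpha)} .
\]
We may assume that $\kappa$ is small and, by approximation, that $f\in C_b^\infty$ with $\|f\|_{\bC^\beta}\le1$. Define
\[
\chi(x):=\mE\int_0^\infty\exp\Big(-t+\frac i\kappa\int_0^th(x+L_{t'})\,\dif t'\Big)f(x+L_t)\,\dif t .
\]
Differentiation under the integral shows that $\chi\in C_b^2$. By the Feynman--Kac formula,
\[
\sH\chi=f,\qquad\sH:=1-S-i\kappa^{-1}h .
\]

\begin{lemma}\label{lem:cor}
Let $\alpha>1$ and $a:=1\wedge\frac{\beta(1+\alpha)}\alpha$. For small $\kappa$,
\[
\|\chi\|_\infty\le C\sqrt\kappa,\qquad|\nabla\chi|\le C\sqrt\kappa\,H_\delta^{-\frac{3-\alpha}2},\qquad|\re(\bar\chi f)|\le C\kappa\,\delta^aH_\delta^{-1-a}.
\]
\end{lemma}

\begin{proof}
Let $N:=\|\chi\|_\infty+\delta\|\nabla\chi\|_\infty$. Fix $x_0\in\R^d$ and put $h_0:=h(x_0)$. For $r\ge\delta$ let $\psi_r$ be a standard cutoff, supported in the ball $B(x_0,r)$ and equal to $1$ near $x_0$. We have
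\begin{equation}\label{comm}
\|\sH(\psi_r\chi)-\psi_rf\|_\infty=\|S(\psi_r\chi)-\psi_rS\chi\|_\infty\le C\delta^{1-\alpha}N/r .
\end{equation}
Indeed, $|\chi S\psi_r|\le CNr^{-\alpha}$. The cross term is at most $CNr^{-1}\int|z|(1\wedge\frac{|z|}\delta)\nu(\dif z)$ if $\alpha<2$, and equals $2\nabla\psi_r\cdot\nabla\chi$ if $\alpha=2$.

\emph{Step 1: the gradient.} Apply \eqref{res} to $\psi_r\chi$, with $r=K\delta$ and $\lambda=\delta^{-\alpha}-ih_0/\kappa$. On $B(x_0,r)$ we have $|h-h_0|/\kappa\le\Lambda K\delta^{-\alpha}$. So \eqref{comm} gives
\[
\delta|\nabla\chi(x_0)|\le C\big(\delta^\alpha+N/K+K\|\chi\|_\infty\big),\qquad K\ge1 .
\]
Taking the supremum over $x_0$ and choosing $K$ large, we obtain
\begin{equation}\label{N1}
N\le C\big(\delta^\alpha+\|\chi\|_\infty\big).
\end{equation}

\emph{Step 2: a local bound away from the resonance.} From now on let $r:=(|h_0|\wedge1)/(4C_0\Lambda)$, and call $x_0$ \emph{far} if $r\ge\delta$. For a far point define $\ell$ by $\ell^\alpha=\kappa/|h_0|$. Then $\ell^\alpha\le\kappa/r$, so that
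\begin{equation}\label{ell}
\ell\le\delta,\qquad\ell/r\le(\delta/r)^{1+1/\alpha}.
\end{equation}
On $B(x_0,2r)$ we have $|h-h_0|\le|h_0|/(2C_0)$. Hence \eqref{res} with $\lambda=1-ih_0/\kappa$ yields, after absorbing the term containing $h-h_0$,
\begin{equation}\label{far}
\|v\|_\infty+\ell\|\nabla v\|_\infty\le2C_0\ell^\alpha\|\sH v\|_\infty,\qquad v\in C^2_c(B(x_0,2r)).
\end{equation}

\emph{Step 3: the supremum.} Suppose first that $|\nabla h(x_0)|<1/(2\Lambda)$. Then $|h_0|\ge1/(2\Lambda)$ and $x_0$ is far. By \eqref{far} and \eqref{comm},
\begin{equation}\label{N2}
|\chi(x_0)|\le C\kappa(1+\delta^{1-\alpha}N)=C\kappa+C\delta^2N .
\end{equation}
Otherwise $\zeta:=\nabla h(x_0)$ satisfies $1/(2\Lambda)\le|\zeta|\le\Lambda$. The Markov property at time $\delta^\alpha$ and scaling give
\[
|\chi(x_0)|\le\delta^\alpha+\Big|\mE\Big[\exp\Big(\frac i\delta\int_0^1h(x_0+\delta L_t)\,\dif t\Big)\chi(x_0+\delta L_1)\Big]\Big| .
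\]
The phase differs from $h_0/\delta+\zeta\cdot\int_0^1L_t\dif t$ by at most $\Lambda\delta\sup_{t\le1}|L_t|^2$. So the last term is at most $(\vartheta(\zeta)+o(1))\|\chi\|_\infty$ as $\kappa\to0$, uniformly in $x_0$, where
\[
\vartheta(\zeta):=\mE\Big|\mE\Big[\exp\Big(i\zeta\cdot\int_0^1L_t\,\dif t\Big)\,\Big|\,L_1\Big]\Big| .
\]
The pair $(L_1,\int_0^1L_t\dif t)$ has a density, since its characteristic function $\exp(-\int_0^1|\xi_1+t\xi_2|^\alpha\dif t)$ is integrable. Thus the continuous function $\vartheta$ is less than $1$ for $\zeta\ne0$, and for small $\kappa$,
\begin{equation}\label{N3}
|\chi(x_0)|\le\delta^\alpha+(1-c)\|\chi\|_\infty .
\end{equation}
Together, \eqref{N1}, \eqref{N2} and \eqref{N3} give $N\le C\delta^\alpha$. Since $\delta^\alpha\le\delta^{(1+\alpha)/2}=\sqrt\kappa$, this proves the first bound. It also proves the other two at points that are not far, because there $H_\delta\le C\delta$.

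\emph{Step 4: the expansion at a far point.} Here $r$ is comparable to $H_\delta(x_0)$. The function $\varphi:=\kappa\psi_rf/h$ satisfies $\|\varphi\|_\infty\le C\ell^\alpha$, and its $\beta$-H\"older seminorm is at most $C\ell^\alpha r^{-\beta}$. Let $\varphi_\ell$ be its mollification at scale $\ell$. It is supported in $B(x_0,2r)$, and
\[
\|\varphi-\varphi_\ell\|_\infty+\ell\|\nabla\varphi_\ell\|_\infty+\ell^\alpha\|S\varphi_\ell\|_\infty\le C\ell^\alpha(\ell/r)^\beta .
\]
For $v:=\psi_r\chi-i\varphi_\ell$ we compute
\[
\sH v=\big(\sH(\psi_r\chi)-\psi_rf\big)+\kappa^{-1}h(\varphi-\varphi_\ell)-i\varphi_\ell+iS\varphi_\ell .
\]
By \eqref{comm}, Step 3 and \eqref{ell},
\[
\|\sH v\|_\infty\le C\big(\delta/r+(\ell/r)^\beta+\ell^\alpha\big)\le C(\delta/r)^a .
\]
So \eqref{far} gives
\[
\Big|\chi(x_0)-\frac{i\kappa f(x_0)}{h_0}\Big|+\ell|\nabla\chi(x_0)|\le C\ell^\alpha(\delta/r)^a .
\]
The leading term $i\kappa f/h$ does not contribute to $\re(\bar\chi f)$, and the third bound follows. Finally,
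\[
|\nabla\chi(x_0)|\le C\delta^{\alpha-1}(\delta/r)^{1-\frac1\alpha+a}\le C\delta^{\alpha-1}(\delta/r)^{\frac{3-\alpha}2}=C\sqrt\kappa\,r^{-\frac{3-\alpha}2}.
\]
Here we used $a\ge(1-\frac\alpha2)\frac{1+\alpha}\alpha$, which holds because $\beta>1-\frac\alpha2$ and $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc} for $\alpha>1$]
By \eqref{ito} and $\sH\chi=f$,
\[
\int_0^tf(X_{t'})\e^{i\phi_{t'}}\dif t'=\chi(X_0)-\chi(X_t)\e^{i\phi_t}+\int_0^t\e^{i\phi_{t'}}(\chi+b\cdot\nabla\chi)(Z^\eps_{t'})\,\dif t'+\cM_t .
\]
Since $\frac{3-\alpha}2<1$, Lemma \ref{lem:cor} and \eqref{occ} give
\begin{equation}\label{last}
\mE\Big[\int_t^T|\nabla\chi|(X_{t'})\dif t'\,\Big|\,\cF_t\Big]\le C\sqrt\kappa,\qquad\mE\Big[\int_t^T|\re(\bar\chi f)|(X_{t'})\dif t'\,\Big|\,\cF_t\Big]\le C\kappa .
\end{equation}
By Lemma \ref{lem:mom}, all terms other than $\cM$ are $O(\sqrt\kappa)$ in $L^p$, uniformly on $[0,T]$. To estimate $\cM$, note that the equation for $\chi$ gives
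\[
\Gamma(\chi)=S|\chi|^2-2|\chi|^2+2\re(\bar\chi f).
\]
It\^o's formula for $|\chi|^2(X)$ and the first bound in \eqref{last} show that
\[
\mE\Big[\int_t^TS|\chi|^2(X_{t'})\,\dif t'\,\Big|\,\cF_t\Big]\le\|\chi\|_\infty^2+C\|b\|_\infty\|\chi\|_\infty\sqrt\kappa\le C\kappa .
\]
With the second bound in \eqref{last}, we get $\mE[\langle\cM\rangle_T-\langle\cM\rangle_t\,|\,\cF_t]\le C\kappa$. The jumps of $\cM$ are at most $C\sqrt\kappa$, so Lemma \ref{lem:mom} completes the proof.
\end{proof}

\end{document}
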